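\documentclass[11pt, a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[A short proof of strong $\A^1$-invariance]{A short proof of strong $\A^1$-invariance of $\A^1$-connected components of reductive groups}
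\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Balwe, Hogadi and Sawant that $\pi_0^{\A^1}(G)$ is strongly $\A^1$-invariant when $G$ is a reductive group over a perfect field. The proof deduces the theorem, by Nisnevich patching, from the classification of $G$-torsors on the projective line over a field. It treats all reductive groups at once and does not need the base field to be perfect.
\end{abstract}

\maketitle
\tableofcontents

\setlength{\parskip}{4pt plus1pt minus1pt}
\raggedbottom

\section{Introduction}
\label{section introduction}

In topology, every principal $G$-bundle $P \to X$ is part of a fiber sequence $P \to X \to BG$. The corresponding statement in the $\A^1$-homotopy theory of Morel and Voevodsky \cite{MV} is more delicate, because the components of a group now form a sheaf $\pi_0^{\A^1}(G)$, which may have cohomology of its own. Morel \cite[Theorem 6.50]{Morel} proved that the statement holds whenever this sheaf is strongly $\A^1$-invariant, that is, whenever its $H^0$ and its Nisnevich $H^1$ are $\A^1$-invariant.

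Choudhury \cite{Choudhury} showed that the condition on $H^0$ holds for every sheaf of groups $G$. The condition on $H^1$ was established for isotropic, semisimple, simply connected groups by Asok, Hoyois and Wendt \cite{AHW2, AHW3}, and for all reductive groups over a perfect field by Balwe, Hogadi and Sawant \cite[Theorem 1.1]{BHS}, \cite{BHS-corr}. The latter authors expected perfectness to be unnecessary. We give a direct proof of their theorem, which also confirms this expectation.

\begin{theorem}[Theorem \ref{theorem main} and Corollary \ref{cor fiber sequence}]
\label{theorem intro}
Let $G$ be a reductive group over an arbitrary field $k$. Every $\A^1$-invariant quotient of the Nisnevich sheaf of groups $G$ is strongly $\A^1$-invariant. In particular, $\pi_0^{\A^1}(G)$ is strongly $\A^1$-invariant. If $k$ is perfect, it follows that every Nisnevich locally trivial $G$-torsor $\mathcal P \to \mathcal X$ of simplicial sheaves gives an $\A^1$-fiber sequence
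\[
\mathcal P \to \mathcal X \to BG.
\]
\end{theorem}

The proof in \cite{BHS} goes through the structure theory of $G$. It first shows that $\pi_0^{\A^1}(G)$ is birational for semisimple, simply connected $G$. That step treats isotropic and anisotropic groups separately, and uses the results of Asok, Hoyois and Wendt together with a comparison with $R$-equivalence. It then descends along central isogenies, using the Grothendieck--Serre conjecture over a field, the theorem of Raghunathan and Ramanathan \cite{RR} on torsors on the affine line, and a theorem of Choudhury and Hogadi \cite{CH} on quotients of strongly $\A^1$-invariant sheaves. The proof of the last theorem had a gap. The corrigendum \cite{BHS-corr} avoids it by means of Morel's theorem that strongly $\A^1$-invariant abelian sheaves are strictly $\A^1$-invariant. Du \cite[Theorem 4.5]{Du} has since proved the quotient theorem over perfect fields (see also \cite{Epic}). That theorem cannot be applied to $G \to \pi_0^{\A^1}(G)$, since $G$ is not even $\A^1$-invariant unless it is a torus.

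Of the results just listed we keep only the theorem on torsors on a line over a field, in its projective form. From it we deduce the one statement that drives the proof: \emph{over a henselian local ring, a $G$-torsor on $\P^1$ whose closed fiber is generically trivial becomes trivial on $\A^1$} (Proposition \ref{prop line}). Over general local rings, statements of this kind can fail for anisotropic groups \cite{Fedorov}. Henselian rings are enough for the Nisnevich topology, and for this reason isotropy plays no role below.

Given an $\A^1$-invariant quotient $\cF$ of $G$, we apply this statement twice.
\begin{enumerate}
\item It gives a factorization of rational maps to $G$, which shows that sections of $\cF$ extend across closed subsets of codimension at least $2$ (Proposition \ref{prop purity}). This reduces the theorem to the triviality of $\cF$-torsors on the affine line over a field or a henselian discrete valuation ring.
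\item Such an $\cF$-torsor lifts to a $G$-torsor in codimension $1$. Since the dimension is at most $2$, the lift extends to the whole projective line, and is therefore trivial on the affine line (Lemma \ref{lemma dimension one}).
\end{enumerate}

Sections \ref{section patching} and \ref{section torsors} adapt known arguments, which are credited there and written out in full. The contribution of this note is their combination in Sections \ref{section purity} and \ref{section strong}. Remark \ref{rmk arbitrary groups} treats groups that are not reductive.

\subsection*{Notations and conventions}
Throughout, $k$ is an arbitrary field, and $Sm_k$ is the category of smooth, separated $k$-schemes of finite type with the Nisnevich topology. Reductive groups are smooth and connected. Torsors under an algebraic group are \'etale locally trivial unless we say otherwise. Torsors under other sheaves of groups are Nisnevich locally trivial.

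An \emph{essentially smooth} scheme is a noetherian cofiltered limit of objects of $Sm_k$ along affine \'etale maps. Presheaves are evaluated on such schemes by taking colimits. Nisnevich covers, torsors and sections of torsors on the limit come from a finite stage, and the projections to the finite stages preserve the codimension of points. For a point $y$ of an essentially smooth scheme, $\cO_y^h$ denotes the henselized local ring and $K_y^h$ its fraction field. An open subscheme is \emph{big} if it contains all points of codimension at most $1$.

\section{Nisnevich patching and \texorpdfstring{$\A^1$}{A1}-invariance}
\label{section patching}

This section describes the two kinds of Nisnevich covers that we use most, and recalls why $\pi_0^{\A^1}$ of a sheaf of groups is $\A^1$-invariant. Reductive groups do not appear yet.

\begin{definition}[{\cite[Definition 1.7]{Morel}}]
A presheaf $\cF$ on $Sm_k$ is \emph{$\A^1$-invariant} if the pullback $\cF(X) \to \cF(\A^1_X)$ is bijective for all $X \in Sm_k$. An $\A^1$-invariant sheaf of groups $\cF$ is \emph{strongly $\A^1$-invariant} if the same holds for $H^1_{\rm Nis}(X, \cF) \to H^1_{\rm Nis}(\A^1_X, \cF)$.
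\end{definition}

An \emph{elementary cover} $(V, N)$ of a scheme $Y$ consists of an open subscheme $V$ and a separated \'etale map $N \to Y$ of finite type that is an isomorphism over $(Y \setminus V)_{\rm red}$. Sections of a Nisnevich sheaf on $V$ and $N$ that agree on $V \times_Y N$ glue uniquely. Likewise, torsors on $V$ and $N$ glue along any isomorphism over $V \times_Y N$.

\begin{remark}[Patching at a point of codimension $1$]
\label{rmk patching}
Let $V$ be a dense open subscheme of an essentially smooth scheme $Y$, and let $y \notin V$ have codimension $1$. Then $y$ is a generic point of $D = (Y \setminus V)_{\rm red}$. Any Nisnevich neighborhood $N$ of $y$ can therefore be shrunk so that $N \times_Y D \to D$ is an open immersion with image in $\overline{\{y\}}$. Then $(V, N)$ is an elementary cover of an open subscheme $V'$ with
\[
V \cup \{y\} \subseteq V' \subseteq V \cup \overline{\{y\}}.
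\]
The limits of the schemes $N$ and $V \times_Y N$ are $\Spec \cO_y^h$ and $\Spec K_y^h$. So sections or torsors given on $V$ and on $\cO_y^h$, and identified over $K_y^h$, spread out and glue over some such $V'$. We call this \emph{patching at $y$}.
\end{remark}

The next lemma is the henselian case of Gabber's presentation lemma \cite[Theorem 3.1.1]{CTHK}, \cite{HK}. This case has an elementary proof over any field. For similar arguments, see \cite{Lindel} and \cite[proof of Lemma 4.1]{Du}.

\begin{lemma}
\label{lemma presentation}
Let $X \in Sm_k$ be irreducible, let $Z \subsetneq X$ be a reduced closed subscheme and let $x \in Z$. There exist an essentially smooth henselian local scheme $S$, a closed subscheme $Z' \subset \A^1_S$ and morphisms
\[
X \xleftarrow{\ \nu\ } N \xrightarrow{\ \varphi\ } \A^1_S
\]
with the following properties.
\begin{enumerate}
\item The map $\nu$ is a limit of \'etale maps, and $\Spec \cO_x^h \to X$ factors through it.
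\item The pair $(\A^1_S \setminus Z', N)$ is an elementary cover of $\A^1_S$, and $\varphi^{-1}(Z') = \nu^{-1}(Z)$.
\item The scheme $Z'$ is finite over $S$ and does not meet the zero section.
\end{enumerate}
\end{lemma}

\begin{proof}
After shrinking $X$, choose an \'etale map $X \to \A^d$. The image of $Z$ lies in a hypersurface. By a change of coordinates $x_i \mapsto x_i + x_d^{m_i}$ for $i < d$, as in Noether normalization, we make this hypersurface finite over $\A^{d-1}$. Let $S$ be the henselization of $\A^{d-1}$ at the image $s$ of $x$, and put $N = X \times_{\A^{d-1}} S$. This is a smooth curve over $S$, and we view $x$ as a point of its closed fiber $N_s$. We will only shrink $N$ around $x$, so (1) will hold.

The scheme $Z_N = \nu^{-1}(Z)$ is quasi-finite and separated over the henselian scheme $S$. Hence it has an open and closed part that is finite over $S$ and local, with closed point $x$. Delete the rest of $Z_N$ from $N$. Now $Z_N$ is local, so shrinking $N$ further does not change it.

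The field $\kappa(x)$ is a finite separable extension of the simple algebraic extension $\kappa(s)(x_d)$ of $\kappa(s)$. It is therefore generated by $x_d$ and an element separable over $\kappa(s)$, and so is simple by the primitive element theorem. Near $x$, choose a function $t$ whose value at $x$ is a nonzero generator of $\kappa(x)$ over $\kappa(s)$, and a function $\pi$ that restricts to a uniformizer of $N_s$ at $x$. The line $\Omega_{N/S} \otimes \kappa(x)$ is spanned by $dt$ and $d\pi$. Replacing $t$ by $t + \pi$ if necessary and shrinking $N$, we may assume that $t$ defines an \'etale map $\varphi \colon N \to \A^1_S$.

The map $\varphi$ has trivial residue extension at $x$, so it identifies the completed local rings of $N_s$ at $x$ and of $\A^1_s$ at $\varphi(x)$. Thus $t$ generates the artinian $\kappa(s)$-algebra $\cO(Z_N) \otimes \kappa(s)$. By Nakayama's lemma, $\varphi$ maps $Z_N$ isomorphically onto a closed subscheme $Z' \subset \A^1_S$. Since $t$ is a unit on $Z_N$, (3) holds. Finally, $Z_N$ is a section of the separated \'etale map $\varphi^{-1}(Z') \to Z'$, hence is open and closed in $\varphi^{-1}(Z')$. Deleting $\varphi^{-1}(Z') \setminus Z_N$ from $N$ gives (2).
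\end{proof}

The following lemma and its corollary are due to Choudhury \cite[Corollary 4.17, Theorem 4.18]{Choudhury}, building on Morel's use of the presentation lemma. The proof follows his strategy.

\begin{lemma}
\label{lemma invariance}
Let $\Pi$ be an $\A^1$-invariant presheaf of groups on $Sm_k$ such that
\begin{equation}
\label{eq gluing}
\Pi(Y) \to \Pi(V) \times_{\Pi(V \times_Y N)} \Pi(N)
\end{equation}
is surjective for every elementary cover $(V, N)$ of every $Y \in Sm_k$. Let $\cF$ be its sheafification.
\begin{enumerate}
\item For every irreducible, essentially smooth $X$, the map $\cF(X) \to \cF(k(X))$ is injective.
\item The sheaf $\cF$ is $\A^1$-invariant.
\end{enumerate}
In particular, {\rm (1)} holds for every $\A^1$-invariant sheaf of groups.
\end{lemma}

\begin{proof}
The hypotheses extend to essentially smooth schemes by passage to the limit, and $\Pi$ agrees with $\cF$ on fields and on henselian local rings. It suffices to consider irreducible $X \in Sm_k$. Write $K = k(X)$.

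(1) Let $\alpha \in \cF(X)$ be trivial over $K$. Triviality of $\alpha$ is a Nisnevich local question, so we may assume that $\alpha$ comes from $a \in \Pi(X)$. Then $a$ is trivial outside some closed $Z \subsetneq X$. Given $x \in Z$, apply Lemma \ref{lemma presentation}. By \eqref{eq gluing}, some $b \in \Pi(\A^1_S)$ restricts to $\nu^* a$ on $N$ and to $1$ on $\A^1_S \setminus Z'$. It is trivial on the zero section, so $b = 1$. Hence $a$ is trivial over $\cO_x^h$. As $x$ was arbitrary, $\alpha = 1$.

(2) Let $\alpha \in \cF(\A^1_K)$, and let $V \subseteq \A^1_K$ be maximal among the nonempty open subschemes over which $\alpha$ lifts to $\Pi$. Suppose that $y \notin V$. Then $\alpha$ also lifts to $\Pi(\cO_y^h)$, and the two lifts agree in $\Pi(K_y^h) = \cF(K_y^h)$. Patching at $y$ by means of \eqref{eq gluing} contradicts maximality. So $\alpha$ comes from $\Pi(\A^1_K) = \Pi(K)$, and is constant. Consequently, any element of $\cF(\A^1_X)$ agrees over $\A^1_K$ with the pullback of its restriction to the zero section. By (1), the two are equal.
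\end{proof}

\begin{corollary}
\label{cor pi0}
For any sheaf of groups $\mathcal G$ on $Sm_k$, the sheaf $\pi_0^{\A^1}(\mathcal G)$ is an $\A^1$-invariant quotient group of $\mathcal G$.
\end{corollary}

\begin{proof}
Let $L\mathcal G$ be an $\A^1$-fibrant model of $\mathcal G$. By definition, $\pi_0^{\A^1}(\mathcal G)$ is the sheafification of the $\A^1$-invariant presheaf $\Pi(X) = \pi_0(L\mathcal G(X))$. Since $\A^1$-localization preserves finite products, $\mathcal G \to \Pi$ is a homomorphism of presheaves of groups. It is locally surjective by \cite[\S 2, Corollary 3.22]{MV}. The space $L\mathcal G$ takes elementary covers to homotopy cartesian squares \cite[\S 3.1]{MV}, so \eqref{eq gluing} is surjective and Lemma \ref{lemma invariance} applies.
\end{proof}

\section{Torsors under reductive groups on the projective line}
\label{section torsors}

From now on, $G$ is a reductive group over $k$, with a fixed closed embedding $G \subseteq \GL_n$. We use the following classical facts.
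\begin{itemize}
\item[(F1)] The quotient $\GL_n/G$ is affine \cite{Richardson}.
\item[(F2)] The functor of homomorphisms $\Gm \to G$ is represented by a smooth $k$-scheme \cite[Expos\'e XI, Corollaire 4.2]{SGA3}.
\item[(F3)] Let $\kappa$ be any field containing $k$. A $G$-torsor on $\P^1_\kappa$ that is trivial at some $\kappa$-point is induced from the $\Gm$-torsor $\cO(-1)$ along a cocharacter of $G_\kappa$.
\end{itemize}
Fact (F3) is the theorem of Grothendieck and Harder, due in this generality to Gille \cite[Th\'eor\`eme 3.8]{Gille}. Other proofs are in \cite{Anschuetz} and \cite[\S 4.2]{Wedhorn}. It applies to every generically trivial torsor on $\P^1_\kappa$. Indeed, if $\kappa$ is infinite, a generic section is defined at some $\kappa$-point. If $\kappa$ is finite, all $G$-torsors over $\kappa$ are trivial by Lang's theorem.

We begin with two standard consequences of (F1). The first is \cite[Th\'eor\`eme 6.13]{CTS}; for the second, compare \cite[\S 9]{PSV}.

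\begin{lemma}
\label{lemma affine quotient}
\leavevmode
\begin{enumerate}
\item Let $Y$ be a regular noetherian $k$-scheme of dimension at most $2$. Every $G$-torsor on a big open subscheme of $Y$ extends to $Y$.
\item Let $R$ be a noetherian henselian local $k$-algebra with residue field $\kappa$. A $G$-torsor on $\P^1_R$ that is trivial on $\P^1_\kappa$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
A $G$-torsor on a scheme $Y$ amounts to a vector bundle $\cV$ of rank $n$ together with a section $\sigma$ of ${\rm Isom}(\cO^n, \cV)/G$. By (F1), this quotient is affine over $Y$.

(1) The bundle $\cV$ extends to a reflexive coherent sheaf on $Y$, which is locally free because $Y$ is regular of dimension at most $2$. The section $\sigma$ then extends because $Y$ is normal and the target is affine over $Y$.

(2) The bundle $\cV_\kappa$ is trivial, so $H^1(\P^1_\kappa, \cV_\kappa) = 0$. By cohomology and base change, a trivialization of $\cV_\kappa$ lifts to a map $\cO^n \to \cV$. This map is an isomorphism, since every nonempty closed subset of $\P^1_R$ meets $\P^1_\kappa$. Now $\sigma$ is a map from $\P^1_R$ to the affine scheme $\GL_n/G$, so it factors through $\Spec R$. The torsor is thus pulled back from a torsor over $R$. The latter has a $\kappa$-point, and is trivial by Hensel's lemma.
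\end{proof}

The next proposition is proved by regluing a torsor so that its closed fiber becomes trivial. This device comes from work on the Grothendieck--Serre conjecture \cite{PSV, FP}. It is especially simple over a henselian base, where cocharacters lift.

\begin{proposition}
\label{prop line}
Let $R$ be a noetherian henselian local $k$-algebra with residue field $\kappa$. Let $E$ be a $G$-torsor on $\P^1_R$ whose restriction to $\P^1_\kappa$ is generically trivial. Then $E$ is trivial on $\A^1_R$.
\end{proposition}

\begin{proof}
By (F3), there are sections $e_0 \in E(\kappa[t])$ and $e_\infty \in E(\kappa[t^{-1}])$ and a cocharacter $\lambda$ of $G_\kappa$ such that
\begin{equation}
\label{eq clutching}
e_0 = e_\infty \cdot \lambda(t) \quad \text{over } \kappa[t, t^{-1}].
\end{equation}
By (F2) and Hensel's lemma, $\lambda$ lifts to a cocharacter $\widetilde\lambda$ of $G_R$.

Let $A$ be the henselization of $\P^1_R$ at the point $\infty$ of the closed fiber. Since $E$ is smooth over $\P^1_R$ and $A$ is henselian, $E(A) \to E(A \otimes_R \kappa)$ is surjective. Hence there are a Nisnevich neighborhood $N \to \Spec R[t^{-1}]$ of this point and a section $e \in E(N)$ that restricts to $e_\infty$ on $N_\kappa$. The preimage in $N$ of the section at infinity is \'etale over $R$ and has a marked $\kappa$-point. It therefore contains a copy of $\Spec R$ as an open and closed part. After the rest of this preimage is deleted, $(\A^1_R, N)$ is an elementary cover of $\P^1_R$. The function $t$ is a unit on the overlap.

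Glue $E|_{\A^1_R}$ to the trivial torsor on $N$ by identifying $e \cdot \widetilde\lambda(t)$ with the unit section on the overlap. Call the resulting torsor $E'$. By \eqref{eq clutching}, the section $e_0$ and the unit section on $N_\kappa$ glue to a section of $E'$ over $\P^1_\kappa$. So $E'$ is trivial by Lemma \ref{lemma affine quotient}(2), and it agrees with $E$ on $\A^1_R$.
\end{proof}

\section{Purity for \texorpdfstring{$\A^1$}{A1}-invariant quotients of a reductive group}
\label{section purity}

Let $q \colon G \to \cF$ be an epimorphism of Nisnevich sheaves of groups, with $\cF$ being $\A^1$-invariant. Note that $q$ is surjective on sections over fields. In this section we show that sections of $\cF$-torsors extend across codimension $2$.

\begin{proposition}
\label{prop purity}
Let $U$ be a big open subscheme of an essentially smooth scheme $X$, and let $P$ be an $\cF$-torsor on $X$. Then $P(X) \to P(U)$ is bijective.
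\end{proposition}

\begin{proof}
By Nisnevich descent, it suffices to prove this for $P = \cF$ and all pairs $(X, U)$. By passage to the limit, we may assume that $X$ is an irreducible object of $Sm_k$. Injectivity follows from Lemma \ref{lemma invariance}(1).

Let $\alpha \in \cF(U)$ and put $T = X \setminus U$. It is enough to extend $\alpha$ over $\cO_x^h$ for each $x \in T$. Indeed, such extensions spread out to Nisnevich neighborhoods, and they agree on overlaps by injectivity. Since $q$ is surjective over $k(X)$, there are a closed subset $Z \subsetneq X$ containing $T$ and an element $g \in G(X \setminus Z)$ with $q(g) = \alpha|_{X \setminus Z}$. Apply Lemma \ref{lemma presentation} to $X$, $Z$ and $x$. We will extend $\nu^*\alpha$ over $N$.

As $Z'$ is finite over $S$, it is closed in $\P^1_S$, and $(\P^1_S \setminus Z', N)$ is an elementary cover of $\P^1_S$. Glue the trivial $G$-torsors on its two members by the transition function $\nu^* g$. The resulting torsor is trivial outside $Z'$, and hence at the generic point of the closed fiber. By Proposition \ref{prop line}, it is trivial on $\A^1_S$. This means that
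\[
\nu^* g = \varphi^*(a) \cdot b \qquad \text{for some } a \in G(\A^1_S \setminus Z') \text{ and } b \in G(N).
\]

The set $T' = \varphi(\nu^{-1}(T))$ is closed in $Z'$. Put $W = \A^1_S \setminus T'$, so that $(\A^1_S \setminus Z', \nu^{-1}(U))$ is an elementary cover of $W$. By the factorization above, the sections
\[
q(a) \in \cF(\A^1_S \setminus Z') \qquad \text{and} \qquad \nu^*\alpha \cdot q(b)^{-1} \in \cF(\nu^{-1}(U))
\]
agree on the overlap. They glue to a section $\beta \in \cF(W)$.

The open subscheme $W$ contains the zero section. It is also big, since $\nu$ and $\varphi$ preserve codimension, so it contains the generic fiber $\A^1_{k(S)}$. Let $\beta_0 \in \cF(\A^1_S)$ be the pullback of the restriction of $\beta$ to the zero section. By $\A^1$-invariance, $\beta$ and $\beta_0$ agree on $\A^1_{k(S)}$. By Lemma \ref{lemma invariance}(1), they agree on $W$. Therefore $\varphi^*(\beta_0) \cdot q(b) \in \cF(N)$ extends $\nu^*\alpha$.
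\end{proof}

\section{Strong \texorpdfstring{$\A^1$}{A1}-invariance and \texorpdfstring{$\A^1$}{A1}-fiber sequences}
\label{section strong}

We keep the epimorphism $q \colon G \to \cF$ of Section \ref{section purity} and turn to $\cF$-torsors on the affine line, starting with a base of dimension at most $1$.

\begin{lemma}
\label{lemma dimension one}
Let $S$ be an essentially smooth henselian local scheme of dimension at most $1$. Then every $\cF$-torsor $P$ on $\A^1_S$ is trivial.
\end{lemma}

\begin{proof}
Consider the nonempty open subschemes $V \subseteq \P^1_S$ that carry a Nisnevich locally trivial $G$-torsor $E$ with a $G$-equivariant map $\theta \colon E \to P$ over $V \cap \A^1_S$. Such $V$ exist, because $P$ is generically trivial. Choose a maximal one. We claim that it is big.

Suppose that $y \notin V$ has codimension $1$. The set $E(K_y^h)$ is nonempty, as $E$ is Nisnevich locally trivial. If $y \in \A^1_S$, choose $p \in P(\cO_y^h)$. Since $G(K_y^h) \to \cF(K_y^h)$ is surjective, there is $e \in E(K_y^h)$ with $\theta(e) = p$. If $y$ is the generic point of the section at infinity, take any $e \in E(K_y^h)$. Now patch $E$ at $y$ with the trivial torsor over $\cO_y^h$, identifying $e$ with the unit section (Remark \ref{rmk patching}). In the first case, $\theta$ extends by sending the unit section to $p$. In the second case, $V \cap \A^1_S$ does not change. Either way $V$ has been enlarged, a contradiction.

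By Lemma \ref{lemma affine quotient}(1), $E$ extends to $\P^1_S$. The generic point of the closed fiber has codimension at most $1$, so it lies in $V$, and $E$ is trivial at this point. Proposition \ref{prop line} now gives a section of the extended torsor over $\A^1_S$. Applying $\theta$, we obtain a section of $P$ over $V \cap \A^1_S$. It extends to $\A^1_S$ by Proposition \ref{prop purity}.
\end{proof}

To pass to a general base, we normalize a section along the zero section and extend it from the generic affine line. This is a familiar plan; it is also the one followed in \cite[\S 4]{Du}. The idea of testing strong $\A^1$-invariance of an unramified sheaf in low dimension goes back to \cite[Chapter 2]{Morel}.

\begin{theorem}
\label{theorem main}
Let $G$ be a reductive group over a field $k$. Every $\A^1$-invariant quotient $\cF$ of the Nisnevich sheaf of groups $G$ is strongly $\A^1$-invariant. In particular, $\pi_0^{\A^1}(G)$ is strongly $\A^1$-invariant.
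\end{theorem}

\begin{proof}
Let $X \in Sm_k$. Restriction to the zero section shows that $H^1_{\rm Nis}(X, \cF) \to H^1_{\rm Nis}(\A^1_X, \cF)$ is injective. For surjectivity, let $P$ be an $\cF$-torsor on $\A^1_X$.

Assume first that $P$ has a section $p_0$ along the zero section. We show that $P$ is trivial, and for this we may take $X$ irreducible. For an essentially smooth $X$-scheme $Y$, call a section of $P$ over $\A^1_Y$ \emph{normalized} if it restricts to $p_0$ along the zero section. Since $\cF(\A^1_Y) = \cF(Y)$, there is at most one normalized section, and there is one whenever $P$ is trivial on $\A^1_Y$.

By Lemma \ref{lemma dimension one}, a normalized section exists for $Y = \Spec k(X)$, and hence for some dense open $Y = V \subseteq X$. Take $V$ maximal. If $y \notin V$ had codimension $1$, Lemma \ref{lemma dimension one} would give a normalized section for $Y = \Spec \cO_y^h$ as well. By uniqueness, the two would agree over $K_y^h$, and patching at $y$ in the sheaf $Y \mapsto P(\A^1_Y)$ would enlarge $V$. So $V$ is big in $X$, and $\A^1_V$ is big in $\A^1_X$. By Proposition \ref{prop purity}, $P$ is trivial.

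In general, choose a Nisnevich cover $X' \to X$ that trivializes the restriction of $P$ to the zero section. By the case just treated, $P$ is trivial on $\A^1_{X'}$. It is therefore given by a cocycle in
\[
\cF(\A^1_{X' \times_X X'}) = \cF(X' \times_X X'),
\]
and so is pulled back from $X$. This proves the first assertion. The second follows from it by Corollary \ref{cor pi0}.
\end{proof}

The application to fiber sequences is obtained as in \cite{BHS}.

\begin{corollary}
\label{cor fiber sequence}
Suppose that $k$ is perfect and $G$ is reductive. If $\mathcal P \to \mathcal X$ is a Nisnevich locally trivial $G$-torsor of simplicial sheaves on $Sm_k$, then $\mathcal P \to \mathcal X \to BG$ is an $\A^1$-fiber sequence.
\end{corollary}

\begin{proof}
By \cite[Theorem 6.50]{Morel}, this conclusion holds for any sheaf of groups whose $\pi_0^{\A^1}$ is strongly $\A^1$-invariant. Apply Theorem \ref{theorem main}.
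\end{proof}

This completes the proof of Theorem \ref{theorem intro}.

\begin{remark}
\label{rmk arbitrary groups}
In \cite[Remark 1.2]{BHS} and \cite{BHS-corr}, the result is also stated for an arbitrary algebraic group $\Gamma$ over a perfect field. This version follows from Theorem \ref{theorem main} and Nisnevich's theorem that generically trivial torsors under reductive groups over henselian regular local rings are trivial (see \cite{Nisnevich}, \cite{Guo} and \cite[6.6.1]{CTS}).

Replacing $\Gamma$ by $\Gamma_{\rm red}$, we may assume that it is smooth. By Chevalley's theorem, it has a smooth, connected, affine normal subgroup $H$ such that $A = \Gamma/H$ is proper. Let $\cF'$ be the image of $H$ in $\cF = \pi_0^{\A^1}(\Gamma)$. As a subsheaf of $\cF$, it is $\A^1$-invariant. The unipotent radical $H_u$ of $H$ is split, so it is an affine space and has no nontrivial torsors over affine schemes. Hence $\cF'$ is a quotient of the reductive group $H/H_u$, and is strongly $\A^1$-invariant by Theorem \ref{theorem main}.

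Let $\mathcal I$ be the image of $\Gamma \to A$ in Nisnevich sheaves. Since $A$ is $\A^1$-invariant, $\Gamma \to \mathcal I$ factors through $\cF$, and so $\cF/\cF' = \mathcal I$. For irreducible $X \in Sm_k$, an element of $\mathcal I(k(X))$ extends to some $a \in A(X)$ by Weil's extension theorem. The $H$-torsor $a^*\Gamma$ is generically trivial, hence Nisnevich locally trivial by Nisnevich's theorem for $H/H_u$. Thus $\mathcal I(X) = \mathcal I(k(X))$. It follows that generic sections of $\mathcal I$-torsors extend, so all $\mathcal I$-torsors are trivial. Every $\cF$-torsor on $\A^1_X$ is therefore induced from an $\cF'$-torsor, and so is pulled back from $X$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Anschuetz}
J. Ansch\"utz: \emph{A Tannakian classification of torsors on the projective line}, C. R. Math. Acad. Sci. Paris 356 (2018); arXiv:1703.00702.

\bibitem{AHW2}
A. Asok, M. Hoyois, M. Wendt: \emph{Affine representability results in $\A^1$-homotopy theory II: principal bundles and homogeneous spaces}, Geom. Topol. 22 (2018), 1181--1225.

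\bibitem{AHW3}
A. Asok, M. Hoyois, M. Wendt: \emph{Affine representability results in $\A^1$-homotopy theory III: finite fields and complements}, Algebr. Geom. 7 (2020), 634--644.

\bibitem{BHS}
C. Balwe, A. Hogadi, A. Sawant: \emph{Strong $\A^1$-invariance of $\A^1$-connected components of reductive algebraic groups}, J. Topol. 16 (2023), 634--649.

\bibitem{BHS-corr}
C. Balwe, A. Hogadi, A. Sawant: \emph{Corrigendum: Strong $\A^1$-invariance of $\A^1$-connected components of reductive algebraic groups}, arXiv:2601.22555.

\bibitem{Choudhury}
U. Choudhury: \emph{Connectivity of motivic $H$-spaces}, Algebr. Geom. Topol. 14 (2014), 37--55.

\bibitem{CH}
U. Choudhury, A. Hogadi: \emph{The Hurewicz map in motivic homotopy theory}, Ann. K-Theory 7 (2022), 179--190.

\bibitem{CTHK}
J.-L. Colliot-Th\'el\`ene, R. Hoobler, B. Kahn: \emph{The Bloch--Ogus--Gabber theorem}, in: Algebraic $K$-theory (Toronto, 1996), Fields Inst. Commun. 16 (1997), 31--94.

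\bibitem{CTS}
J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc: \emph{Fibr\'es quadratiques et composantes connexes r\'eelles}, Math. Ann. 244 (1979), 105--134.

\bibitem{SGA3}
M. Demazure, A. Grothendieck: \emph{Sch\'emas en groupes II (SGA 3)}, Lecture Notes in Math. 152, Springer, 1970.

\bibitem{Du}
P. Du: \emph{The motivic Hurewicz map and mixed Milnor symbols}, arXiv:2612.24342.

\bibitem{Fedorov}
R. Fedorov: \emph{Affine Grassmannians of group schemes and exotic principal bundles over $\A^1$}, Amer. J. Math. 138 (2016); arXiv:1308.3078.

\bibitem{FP}
R. Fedorov, I. Panin: \emph{A proof of the Grothendieck--Serre conjecture on principal bundles over regular local rings containing infinite fields}, Publ. Math. Inst. Hautes \'Etudes Sci. 122 (2015), 169--193.

\bibitem{Gille}
P. Gille: \emph{Torseurs sur la droite affine}, Transform. Groups 7 (2002), 231--245; erratum, ibid. 10 (2005), 267--269.

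\bibitem{Guo}
N. Guo: \emph{The Grothendieck--Serre conjecture over semilocal Dedekind rings}, Transform. Groups 27 (2022), 897--917.

\bibitem{HK}
A. Hogadi, G. Kulkarni: \emph{Gabber's presentation lemma for finite fields}, J. Reine Angew. Math. 759 (2020), 265--289.

\bibitem{Lindel}
H. Lindel: \emph{On the Bass--Quillen conjecture concerning projective modules over polynomial rings}, Invent. Math. 65 (1981), 319--323.

\bibitem{Morel}
F. Morel: \emph{$\A^1$-algebraic topology over a field}, Lecture Notes in Math. 2052, Springer, 2012.

\bibitem{MV}
F. Morel, V. Voevodsky: \emph{$\A^1$-homotopy theory of schemes}, Publ. Math. Inst. Hautes \'Etudes Sci. 90 (1999), 45--143.

\bibitem{Nisnevich}
Y. Nisnevich: \emph{Espaces homog\`enes principaux rationnellement triviaux et arithm\'etique des sch\'emas en groupes r\'eductifs sur les anneaux de Dedekind}, C. R. Acad. Sci. Paris S\'er. I Math. 299 (1984), 5--8.

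\bibitem{PSV}
I. Panin, A. Stavrova, N. Vavilov: \emph{On Grothendieck--Serre's conjecture concerning principal $G$-bundles over reductive group schemes: I}, Compos. Math. 151 (2015), 535--567.

\bibitem{RR}
M. S. Raghunathan, A. Ramanathan: \emph{Principal bundles on the affine line}, Proc. Indian Acad. Sci. Math. Sci. 93 (1984), 137--145.

\bibitem{Richardson}
R. W. Richardson: \emph{Affine coset spaces of reductive algebraic groups}, Bull. London Math. Soc. 9 (1977), 38--41.

\bibitem{Wedhorn}
T. Wedhorn: \emph{Extension and lifting of $G$-bundles on stacks}, arXiv:2311.05151.

\bibitem{Epic}
\emph{The motivic Hurewicz map is finally epic}, preprint, arXiv:2612.22232.

\end{thebibliography}

\end{document}
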